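# Sample Block Correlation Matrices under Arbitrary Alternatives: Fluctuations, Outliers and Power

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tests of independence among $k$ sub-vectors of a high-dimensional vector are often built from the eigenvalues of the sample block correlation matrix. Bao, Hu, Xu and Zhang found the law of its linear spectral statistics under the null hypothesis. We develop the theory under the alternative. The number of blocks is arbitrary and the data have $4+\delta$ moments. The population block correlation matrix $R$ only needs a bounded norm, which is automatic for bounded $k$. We prove a central limit theorem for smooth linear spectral statistics, with mean and variance determined by a $k\times k$ Dyson equation. We show that no eigenvalue lies away from the predicted spectrum, and that each part of that spectrum contains exactly the predicted number of eigenvalues. This yields the asymptotic power of the spectral tests and an equation for the outliers of multi-set canonical correlation analysis. It also shows that Schott's test is consistent precisely when $\|R-I\|_F\to\infty$. The limit theorems hold more generally for pencils of two completely positive images of a sample covariance matrix.

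## 1. Introduction and main results

### 1.1. Main problem and matrix model

Let $\mathbf y\in\mathbb R^p$ consist of $k$ sub-vectors of dimensions $p_1,\dots,p_k$, and let $E_t$ be the coordinate projection onto the $t$-th one. From $N$ observations with mean zero, form
$$S=\frac1N\sum_{i=1}^N\mathbf y_i\mathbf y_i^T,\qquad D=\sum_{t=1}^kE_tSE_t,\qquad B=D^{-1/2}SD^{-1/2}.$$
The linear spectral statistics $\operatorname{Tr}f(B)$ include Wilks' statistic ($f=\log$) and Schott's statistic ($f(x)=x^2$) [4]. For independent sub-vectors, Bao, Hu, Xu and Zhang [6] showed that the spectrum of $B$ follows a free convolution of Bernoulli laws, and proved a CLT for analytic $f$. This fixes the level of the tests. Their power, which [6] compares by simulation, requires a theory for dependent sub-vectors.

The earlier non-null results that we know concern the two extreme partitions.

- For $k=2$, Bodnar, Dette and Parolya [7] proved a CLT for Gaussian data with $p<N$. Zhang [19] obtained the limiting spectral distribution for non-Gaussian data, and Bao, Hu, Pan and Zhou [5] analysed Gaussian alternatives of finite rank.
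- For $p_t\equiv1$, Yin, Zheng and Zou [18] proved a CLT for a general population correlation matrix.

In both cases the limiting spectrum is a function of the population spectrum. For $k\ge3$ this fails (Remark 1.9), and a matrix equation is needed. Such equations appear for related models with a fixed number of components. Montanari and Saeed [16] give first-order variational formulas for block Wishart matrices, and Hazarika and Paul [13] prove a CLT for superpositions of separable covariance models.

Our aim is to obtain, for every partition, the analogues of three theorems of Bai and Silverstein [1, 2]: the CLT, the absence of outliers, and exact separation.

Fix $c_0\in(0,1/2)$ and $\delta\in(0,1]$. Everything else may depend on $N$.

**Assumption 1.1.** We have $\mathbf y_i=F\mathbf x_i$, with $F\in\mathbb R^{p\times m}$ deterministic. The $\mathbf x_i$ are i.i.d. copies of a vector $\mathbf x$ whose coordinates are independent, with mean $0$, variance $1$ and $\mathbb E|x_\ell|^{4+\delta}\le1/c_0$. We put $\kappa_\ell=\mathbb Ex_\ell^4-3$.

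Invertible linear maps within the blocks do not change the eigenvalues of $B$. We therefore normalize $R=FF^T$ to have diagonal blocks $R_{tt}=I$. The null model of [6] is $F=I$.

**Assumption 1.2.** With $y_t=p_t/N$, we have $p,m\le N/c_0$, $\max_ty_t\le1-2c_0$ and $\|R\|\le1/c_0$.

Since $R\le kI$, the last condition is no restriction for bounded $k$. The matrix $R$ may be singular.

### 1.2. The Dyson equation

Let $Y(\mathbf x)$ be the $p\times k$ matrix with columns $E_tF\mathbf x$. Write $Y=Y(\mathbf x)$, $Y_i=Y(\mathbf x_i)$ and $K=K(z)=\mathbf 1\mathbf 1^T-zI_k$. Then $S-zD=N^{-1}\sum_iY_iKY_i^T$. Define
$$\Psi(X)=\mathbb E\,YXY^T,\qquad \Gamma(Z)=N^{-1}\mathbb E\,Y^TZY. \tag{1.1}$$
Thus $\Psi(X)$ has blocks $X_{st}R_{st}$, and $\Gamma(Z)_{st}=N^{-1}\operatorname{Tr}Z_{st}R_{ts}$. The *Dyson equation* for a symmetric $k\times k$ matrix $\Lambda=\Lambda(z)$ is
$$M=\Psi(\Lambda)^{-1},\qquad \Lambda=(I+K\Gamma(M))^{-1}K. \tag{1.2}$$
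Put $W=\Gamma(M)-\Gamma(M)\Lambda\Gamma(M)$. Primes on matrices denote evaluation at a second point $z'$. Let $\tau(X)=X^T$, and set
$$\mathcal S_{z,z'}(X)=\Lambda\,\Gamma(M\Psi(X)M')\,\Lambda',\qquad H_\ell=Y(e_\ell)^TMY(e_\ell), \tag{1.3}$$
$$\beta(z)=-\frac12\sum_{n\ge1}\frac{\operatorname{Tr}(\tau\mathcal S_{z,z}^n)}{n}-\frac1{2N}\sum_\ell\kappa_\ell\operatorname{Tr}\big[(\Lambda H_\ell)^2\big], \tag{1.4}$$
$$\mathcal K(z,z')=2\sum_{n\ge1}\frac{\operatorname{Tr}\mathcal S_{z,z'}^n}{n}+\frac1N\sum_\ell\kappa_\ell\operatorname{Tr}(\Lambda H_\ell)\operatorname{Tr}(\Lambda'H'_\ell). \tag{1.5}$$
Traces of $\mathcal S$ are taken on the space of $k\times k$ matrices. The first term of (1.5) is $-2\log\det(I-\mathcal S_{z,z'})$.

**Proposition 1.3.** *For $z<0$, equation (1.2) has a unique positive definite solution, which extends holomorphically to $\mathbb C\setminus[0,\infty)$. There is a positive measure $\mu_R$ of mass $p$ on a fixed interval $[0,L]$ with*
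$$\int\frac{d\mu_R(x)}{x-z}=N\operatorname{Tr}W(z).$$
*The series (1.4) and (1.5) converge. On bounded sets, $\beta$ and $\mathcal K$ are bounded by powers of $|\operatorname{Im}z|^{-1}$ and $|\operatorname{Im}z'|^{-1}$, uniformly in $N$.*

A real function $f=f_N$ is *admissible* if it is smooth, is supported in a fixed compact interval, and has each derivative bounded uniformly in $N$. The eigenvalues of $B$ lie in $[0,L]$ with probability tending to one, so any fixed smooth function can be cut off to an admissible one. Define
$$\langle f,\phi\rangle=\lim_{\eta\downarrow0}\frac1\pi\int f'(x)\operatorname{Im}\phi(x+i\eta)\,dx.$$
Let $a_f=\langle f,\beta\rangle$, and let $\sigma_f^2$ be the result of applying $\langle f,\cdot\rangle$ to $\mathcal K$ in both variables. Both are bounded. We write $a_f^0$ and $\sigma_f^0$ for their values at $F=I$.

### 1.3. Main results

Assumptions 1.1 and 1.2 are in force. We write $X_N\approx\mathcal N(0,\sigma_N^2)$ if $\mathbb Ee^{itX_N}-e^{-t^2\sigma_N^2/2}\to0$ for all real $t$.

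**Theorem 1.4 (Fluctuations).** *For every admissible $f$,*
$$\operatorname{Tr}f(B)-\int f\,d\mu_R-a_f\approx\mathcal N(0,\sigma_f^2).$$

**Remark 1.5.** For $F=I$, the only nonzero eigenvalue of $\Lambda H_\ell$ is $1$. The cumulant terms are then constant in $z$ and drop out, which explains the cancellation found in [6]. This case of the theorem extends the CLT of [6] from analytic to smooth $f$, and it does not need their continuity assumption on the entries. If $p\le(1-c)N$ and $R\ge cI$, Lemma 4.1 applied to $S$ keeps the spectrum away from zero, so $f=\log$ is also allowed.

**Theorem 1.6 (Location of the spectrum).** *Fix $\epsilon>0$. With probability tending to one, every eigenvalue of $B$ is within $\epsilon$ of $\operatorname{supp}\mu_R$. If $x=x_N$ is at distance at least $\epsilon$ from this support, then with probability tending to one $B$ has exactly $\mu_R((-\infty,x])$ eigenvalues below $x$.*

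Near the null hypothesis the formulas become explicit. As in [6], let $m_\boxplus$ be the Stieltjes transform of the free convolution of the laws $\mathrm{Ber}(y_t)$, and let $\omega_t$ be the subordination functions. They are determined by
$$m_\boxplus=\frac{y_t}{1-\omega_t}-\frac{1-y_t}{\omega_t},\qquad\sum_t\omega_t=z-\frac{k-1}{m_\boxplus},\qquad\frac{\omega_t}z\to1\quad(z\to\infty). \tag{1.6}$$
Put
$$\Xi(z)=\det\big(I+\Omega(z)(R-I)\big),\qquad\Omega(z)=\sum_t\frac{1-y_t}{1-y_t-\omega_t(z)}E_t.$$

**Theorem 1.7 (Local power and outliers).** *Let $F=R^{1/2}$, let $\|R-I\|_F\le N^{1/5}$, and let $f$ be admissible.*

*(i) With $b_f=\langle f,\log\Xi\rangle$,*
$$\operatorname{Tr}f(B)-\int f\,d\mu_I-a_f^0-b_f\approx\mathcal N\big(0,(\sigma_f^0)^2\big).$$

*(ii) The function $\Xi$ extends holomorphically to $\mathbb C\setminus\operatorname{supp}\mu_I$, and its zeros are real. If $f$ vanishes within a fixed distance of $\operatorname{supp}\mu_I$, then*
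$$\operatorname{Tr}f(B)-\sum_{x:\,\Xi(x)=0}f(x)\to0$$
*in probability, where zeros are counted with multiplicity.*

Suppose that $\sigma_f^0\ge c>0$. The *$f$-test* rejects when $(\operatorname{Tr}f(B)-\int f\,d\mu_I-a_f^0)/\sigma_f^0$ exceeds a fixed $t_0$. By (i), its power is $\Phi(b_f/\sigma_f^0-t_0)+o(1)$, where $\Phi$ is the normal distribution function.

Part (ii) locates the outliers for every $k$. For $k=2$, $y_1=y_2$ and one supercritical canonical correlation $\rho$, it gives the outlier $1+\rho(1-y_1)+y_1/\rho$, in agreement with [5].

**Theorem 1.8 (Consistency).** *With $\rho_{st}=\|R_{st}\|_F^2/N$,*
$$\int x^2d\mu_R=p+N\sum_{s\ne t}\Big[y_sy_t+(1-y_s)(1-y_t)\frac{\rho_{st}}{1-\rho_{st}}\Big]. \tag{1.7}$$
*If $f(x)=x^2$, or $f(x)=-\log(x+a)$ with fixed $a>0$, then*
$$\int f\,d\mu_R-\int f\,d\mu_I\ge c\|R-I\|_F^2. \tag{1.8}$$
*The power of these $f$-tests tends to one if $\|R-I\|_F\to\infty$. For $F=R^{1/2}$, and hence for all Gaussian data, the converse also holds.*

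**Remark 1.9.** Take three equal blocks and $0<a<1/\sqrt2$. The choices $(R_{12},R_{13},R_{23})=(aI,aI,0)$ and $(\sqrt2aI,0,0)$ give the same spectrum of $R$, but different values of (1.7).

**Theorem 1.10 (Unknown mean).** *If the observations are centered at their sample mean, Theorem 1.4 holds with $a_f$ replaced by $a_f-\langle f,\log\det(I+K\Gamma(M))\rangle$.*

We prove the limit theorems in a wider setting. Let $A_1,\dots,A_r$ be real $q\times m$ matrices, and let $Y(\mathbf x)$ have columns $A_a\mathbf x$. Let $P$ be a coordinate projection of $\mathbb R^r$, and let $V_0\ge0$ be deterministic. Put
$$U=\frac1N\sum_iY_i(I-P)Y_i^T,\qquad V=V_0+\frac1N\sum_iY_iPY_i^T,\qquad B=V^{-1/2}UV^{-1/2}.$$
Keep the definitions (1.1)–(1.5), now with $K=I-P-zP$ and $M=(\Psi(\Lambda)-zV_0)^{-1}$.

**Assumption 1.11.** We have $q,m\le N/c_0$. The matrices $\sum_aA_aA_a^T$, $\sum_aA_a^TA_a$ and $V_0$ have norm at most $1/c_0$. Moreover,
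$$V_0+\Psi(P)\ge c_0I,\qquad P\,\Gamma\big((c_0^{-1}V_0+\Psi(P))^{-1}\big)P\le(1-2c_0)P. \tag{1.9}$$

**Theorem 1.12 (General pencils).** *Let the $\mathbf x_i$ be as in Assumption 1.1, and let Assumption 1.11 hold. Then Proposition 1.3 and Theorems 1.4, 1.6 and 1.10 hold for this $B$. The measure $\mu$ replacing $\mu_R$ has mass $q$ and Stieltjes transform $\operatorname{Tr}MV_0+N\operatorname{Tr}PW$.*

No bound on $r$ is imposed. The case $r=1$, $P=0$, $V_0=I$ is the model of [1, 2]. Other cases are overlapping blocks, and ridge-regularized blocks with $p_t>N$. We do not treat edge fluctuations, or $\|R\|\to\infty$.

### 1.4. Proof strategy

We start from the deterministic matrix $M^{-1}$ and insert the observations one at a time. Each one replaces a fraction $1/N$ of $\Psi(\Lambda)$. The Dyson equation says exactly that the first-order drift of the log-determinant vanishes along this path. One telescoping sum then gives the centering, the bias and a martingale. The variance of that martingale is governed by a Riccati equation, which we solve explicitly. All estimates use norms that do not depend on $r$, so a diverging $k$ needs no separate argument.

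The path is related to the scalar martingale interpolation of Cheng and Montanari [8], and to the method of characteristics [17]. Solving Dyson equations by the Earle–Hamilton theorem is due to Helton, Rashid Far and Speicher [14]. Determinantal variance formulas appear in [11]. The use of smooth test functions to exclude outliers goes back to Haagerup and Thorbjørnsen [10]. The variational principle in Section 6.3 is of the type found in [16].

### 1.5. Notations and conventions

The operator, Frobenius and trace norms of a matrix are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$. For linear maps between matrix spaces carrying the Frobenius norm, we write $\|\cdot\|$, $\|\cdot\|_{HS}$ and $\|\cdot\|_{\rm nuc}$ for the corresponding norms. *Symmetric* means $X^T=X$, also for complex $X$, and $\operatorname{Re}X=(X+X^*)/2$. Constants $C,c$ do not depend on $N$. "W.h.p." means with probability tending to one. We put
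$$s_0=2+\delta/2,\qquad\vartheta=1/2-1/s_0\in(0,1/10].$$

### 1.6. Organization

Section 2 contains elementary estimates and solves the Dyson equation. Section 3 analyses the interpolation. Sections 4 and 5 prove Theorem 1.12, and with it Proposition 1.3 and Theorems 1.4, 1.6 and 1.10. Section 6 proves Theorems 1.7 and 1.8.

## 2. Preliminaries

### 2.1. Reduction to general pencils

For the block model, take the $k+1$ matrices $A_0=F$ and $A_t=E_tF$. Let $P$ project onto the indices $1,\dots,k$, and let $V_0=0$. Then $U=S$, $V=D$ and $\Psi(P)=I$. Condition (1.9) is the bound on $\max_ty_t$, so Assumption 1.11 holds after decreasing $c_0$.

Let $J=(\mathbf 1,I_k)$, and mark the objects of this $(k+1)$-dimensional model with a tilde. Then $\tilde Y=YJ$ and $K=J\tilde KJ^T$. The map $\iota(X)=JXJ^T$ carries solutions $\tilde\Lambda$ to solutions of (1.2). Conversely, for $z<0$, a positive solution of (1.2) lifts to $\tilde\Lambda=(\tilde K^{-1}+J^T\Gamma(M)J)^{-1}$.

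We have $\iota\tilde{\mathcal S}=\mathcal S\iota$, the map $\tilde{\mathcal S}$ factors through $\iota$, and $\iota$ commutes with transposition. By cyclicity of the trace, the two models have the same $\beta$, $\mathcal K$, $\det(I+K\Gamma(M))$ and Stieltjes transform. Until Section 6 we work under Assumption 1.11.

### 2.2. Elementary estimates

Define
$$\mathcal T_{Z,Z'}(X)=\Gamma(Z\Psi(X)Z'),\qquad\mathcal A_{Z,Z'}(X)=\Gamma(ZYXY^TZ'),\qquad\mathcal B_{Z,Z'}(X)=N^{-1}Y^TZ\Psi(X)Z'Y.$$
Both $\mathcal A$ and $\mathcal B$ have mean $\mathcal T$. With $\Theta(Z,X)=\sum_{a,b}X_{ab}A_b^TZA_a$, we have
$$\operatorname{Tr}XY^TZY=\mathbf x^T\Theta(Z,X)\mathbf x,\qquad\operatorname{Tr}Z\Psi(X)=N\operatorname{Tr}X\Gamma(Z).$$

**Lemma 2.1.**

*(a) $\|\Psi(X)\|\le C\|X\|$, $\|\Gamma(Z)\|_1\le C\|Z\|_1/N$, $\|\Psi\|_{HS}^2\le CN$, and $\|\Theta(Z,X)\|_F\le C\|X\|\|Z\|_F$.*

*(b) $\|\mathcal T_{Z,Z'}\|_{\rm nuc}\le CN^{-1}\min(\|Z\|_1\|Z'\|,\|Z\|\|Z'\|_1)$.*

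*(c) Let $\|Z\|,\|Z'\|,\|X\|\le1$ and $\xi=N^{-1}Y^TZY-\Gamma(Z)$. Each of*
$$\|\xi\|_F,\quad|\operatorname{Tr}X\xi|,\quad\|\mathcal A-\mathcal T\|_{HS},\quad\|\mathcal B-\mathcal T\|_{HS},\quad\|(\mathcal A-\mathcal T)(X)\|_F$$
*has $L^{s_0}$ norm at most $CN^{-1/2}$. Also, $\|Y^Tv\|^2$ has $L^{s_0}$ norm at most $C\|v\|^2$.*

*Proof.* (a) The matrix $\mathbf A=(A_1,\dots,A_r)$ has bounded norm, and $\Psi(X)=\mathbf A(X\otimes I)\mathbf A^T$. This gives the first bound, and duality gives the second. Next,
$$\|\Psi\|_{HS}^2=\sum_{a,b}\|A_aA_b^T\|_F^2=\Big\|\sum_aA_a^TA_a\Big\|_F^2\le CN.$$
Finally,
$$\|\Theta\|_F^2\le C\sum_b\Big\|Z\sum_aX_{ab}A_a\Big\|_F^2\le C\|X\|^2\sum_a\|ZA_a\|_F^2\le C\|X\|^2\|Z\|_F^2.$$

(b) By the singular value decomposition and symmetry, it suffices to take $Z=uv^T$ with unit vectors $u,v$. Then $N\mathcal T$ is the composition of three maps: $X\mapsto v^T\Psi(X)$, right multiplication by $Z'$, and $w^T\mapsto N\Gamma(uw^T)$. The outer two have bounded Hilbert–Schmidt norm, because $\sum_{a,b}\|A_bA_a^Tv\|^2\le C$.

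(c) By [3, Lemma B.26], $\|\mathbf x^TQ\mathbf x-\operatorname{Tr}Q\|_{L^{s_0}}\le C\|Q\|_F$ for every complex matrix $Q$. By Minkowski's inequality, the $\ell^2$ norm of a family of such centered forms has $L^{s_0}$ norm at most $C(\sum\|Q\|_F^2)^{1/2}$.

For $\xi$, use $\sum_{a,b}\|A_a^TZA_b\|_F^2\le C\|Z\|_F^2$. For $\mathcal B$, use the same bound with $ZA_cA_d^TZ'$ in place of $Z$, and sum over $c,d$. The map $\mathcal A_{Z,Z'}$ is the transpose of $\mathcal B_{Z',Z}$ for the trace pairing. For $\operatorname{Tr}X\xi$ and $(\mathcal A-\mathcal T)(X)$, use the bound on $\Theta$; the entries of $\mathcal A(X)$ are $N^{-1}\mathbf x^T\Theta(Z'A_bA_a^TZ,X)\mathbf x$. Lastly, $\|Y^Tv\|^2$ is a nonnegative quadratic form whose trace is at most $C\|v\|^2$. ∎

### 2.3. Solution of the Dyson equation

We use the Earle–Hamilton theorem [9]. It states that a holomorphic self-map of a bounded domain, whose image is at positive distance from the complement, has a unique fixed point, and that all orbits converge to it.

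**Lemma 2.2.** *Let $K,C_0$ be symmetric, with $\operatorname{Re}K\ge\alpha I$, $\operatorname{Re}C_0\ge\alpha V_0$ and $\|K\|,\|C_0\|\le1/\alpha$, where $0<\alpha\le1$. The map*
$$\mathcal F(\Lambda)=(K^{-1}+\Gamma(M))^{-1},\qquad M=(C_0+\Psi(\Lambda))^{-1},$$
*has a unique symmetric fixed point with $\operatorname{Re}\Lambda>0$. It attracts every symmetric matrix with positive definite real part, and it depends holomorphically on $(K,C_0)$. It satisfies*
$$\operatorname{Re}\Lambda\ge c\alpha I,\qquad\operatorname{Re}M^{-1}\ge c\alpha I,\qquad\|\Lambda\|\le\alpha^{-3}. \tag{2.1}$$
*For two such solutions, the operator (1.3) satisfies $\sum_n\|\mathcal S^n\|\le C\alpha^{-C}$. This last bound also holds if (2.1) holds and $\Lambda^{-1}=K^{-1}+\Gamma_*$ with $\|\Gamma_*-\Gamma(M)\|\le\alpha^3/2$.*

*Proof.* For $0<\lambda\le c_0$, let $\mathcal O_\lambda$ be the set of symmetric $\Lambda$ with $\operatorname{Re}\Lambda>\lambda\alpha P$ and $\|\Lambda\|<\alpha^{-3}/\lambda$. On this set,
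$$\operatorname{Re}M^{-1}\ge X^{-1}:=\alpha(V_0+\lambda\Psi(P))\ge\alpha\lambda c_0I.$$
Hence $\operatorname{Re}\mathcal F(\Lambda)^{-1}\ge\operatorname{Re}K^{-1}\ge\alpha^3I$, and $\|\mathcal F(\Lambda)\|\le\alpha^{-3}$.

We claim that $\operatorname{Re}\mathcal F(\Lambda)\ge Z^{-1}$, where $Z=\alpha^{-1}I+\Gamma(X)$. Given $v$, put $w=\mathcal F(\Lambda)v$, $v'=K^{-1}w$ and $Q=M\sum_bw_bA_b$. Then $v_a=v'_a+N^{-1}\operatorname{Tr}A_a^TQ$, and
$$\operatorname{Re}v^*w\ge\alpha\|v'\|^2+N^{-1}\operatorname{Tr}Q^*X^{-1}Q.$$
By Cauchy–Schwarz, $|t^*v|^2\le(t^*Zt)\operatorname{Re}v^*w$ for every vector $t$. Taking $t=Z^{-1}v$ proves the claim.

By (1.9), $PZP\le(1-c_0)(\alpha\lambda)^{-1}P$. Therefore $Z^{-1}\ge\alpha\lambda P/(1-c_0)$. Also $Z^{-1}\ge c\alpha\lambda I$. A convex combination of these bounds gives
$$\operatorname{Re}\mathcal F(\Lambda)\ge\alpha\lambda P+c\alpha\lambda I.$$
So the Earle–Hamilton theorem applies on $\mathcal O_\lambda$. These domains increase, as $\lambda\downarrow0$, to the set $\{\operatorname{Re}\Lambda>0\}$. The choice $\lambda=c_0$ gives (2.1), and Vitali's theorem gives holomorphy.

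For the last bound, put $k_{\ell\ell'}=N^{-1/2}\Lambda Y(e_\ell)^TMY(e_{\ell'})$. Then $\mathcal S(X)=\sum k_{\ell\ell'}X(k'_{\ell\ell'})^T$. Consider the positive map $\mathcal S_+(X)=\sum k_{\ell\ell'}Xk_{\ell\ell'}^*$. Since $\operatorname{Re}M\ge M\Psi(\operatorname{Re}\Lambda)M^*$ and $\operatorname{Re}\Lambda=\Lambda(\operatorname{Re}\Lambda^{-1})\Lambda^*$,
$$\mathcal S_+(\operatorname{Re}\Lambda)\le\operatorname{Re}\Lambda-\tfrac12\alpha^3\Lambda\Lambda^*\le(1-c\alpha^8)\operatorname{Re}\Lambda.$$
Thus $\|\mathcal S_+^n(I)\|\le C\alpha^{-C}(1-c\alpha^8)^n$.

Now expand $\mathcal S^n$ into words and apply Cauchy–Schwarz. Using $k_{\ell\ell'}^T=\Lambda^{-1}k_{\ell'\ell}\Lambda$, we obtain
$$\|\mathcal S^n\|^2\le\|\mathcal S_+^n(I)\|\;\big\|\Lambda'^{-1}\,(\mathcal S'_+)^{n}(\Lambda'\Lambda'^*)\,(\Lambda'^*)^{-1}\big\|.$$
Summing over $n$ finishes the proof. ∎

## 3. Inserting the observations one at a time

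Fix a large $L'$ and a small $\varepsilon>0$, and let
$$\mathbb D=\{z:|z|\le L',\ |\operatorname{Im}z|\ge N^{-\varepsilon}\}.$$
We write $a\lesssim b$, or $a=O(b)$, if $|a|\le N^{C\varepsilon}b$ for large $N$, with $C$ independent of $\varepsilon$. At the end, $\varepsilon$ is chosen so small that every $O(N^{-c})$ below tends to zero.

Let $K,C_0,\Lambda,\Gamma_*$ be symmetric matrices, holomorphic on the $N^{-\varepsilon}/2$-neighbourhood of $\mathbb D$. Suppose that they commute with complex conjugation, have norm $\lesssim1$, and satisfy $(I+K\Gamma_*)\Lambda=K$. Note that then $(I+K\Gamma_*)^{-1}=I-\Lambda\Gamma_*$. Put
$$M=(C_0+\Psi(\Lambda))^{-1},\qquad W=\Gamma_*-\Gamma_*\Lambda\Gamma_*,$$
and define $\mathcal S,\beta,\mathcal K$ by (1.3)–(1.5). Set
$$T_j=C_0+\frac1N\sum_{i\le j}Y_iKY_i^T+\Big(1-\frac jN\Big)\Psi(\Lambda),\qquad G_j=T_j^{-1},$$
$$\mathcal Z=\det(M^{-1})\,\det(I+K\Gamma_*)^N\,e^{-N\operatorname{Tr}\Lambda\Gamma_*}.$$

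**Proposition 3.1.** *Suppose that, uniformly on this neighbourhood,*
$$\|\Gamma(M)-\Gamma_*\|_F\lesssim N^{-3/5},\qquad\sum_n\|\mathcal S^n\|\lesssim1,\qquad\max_{0\le j\le N}\|G_j\|\lesssim1\ \text{ w.h.p.} \tag{3.1}$$
*Then the following hold w.h.p., uniformly in $z,z'\in\mathbb D$.*

*(i) We have $\det T_N=\mathcal Z\exp(\beta+\mathfrak M+O(N^{-\vartheta}))$, with a holomorphic exponent. Here $\mathfrak M(z)$ is a sum of $N$ holomorphic martingale differences, each of $L^{s_0}$ norm $O(N^{-1/2})$. The predictable covariance of $\mathfrak M(z)$ and $\mathfrak M(z')$ is $\mathcal K(z,z')+O(N^{-\vartheta})$.*

*(ii) For deterministic $Z$ with $\|Z\|\le1$, each of*
$$N^{-1}\operatorname{Tr}Z(G_N-M),\qquad\|N^{-1}Y_N^TG_NY_N-W\|_F,\qquad\|\mathcal T_{G_N,G_N'}-\mathcal T_{M,M'}(I-\mathcal S)^{-1}\|_{HS}$$
*is $O(N^{-\vartheta})$.*

*(iii) Suppose that $\Gamma_*=\Gamma(M)$, and put $\bar Y=N^{-1}\sum_iY_i$. For deterministic holomorphic $X$ with $\|X\|\lesssim1$, both $\|\bar Y^TG_N\bar Y-W\|_F$ and $\operatorname{Tr}X(\bar Y^TG_N\bar Y-W)$ are $O(N^{-\vartheta})$.*

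*Proof.* The norm of a holomorphic function is subharmonic. A moment bound at each point therefore gives the same bound, in the sense of $\lesssim$, for the supremum over $z,z'$. We use this a bounded number of times, shrinking the neighbourhood each time. Markov's inequality then gives bounds that hold w.h.p. In particular, by Doob's inequality, a Hilbert-space martingale with $N$ increments of $L^2$ norm $O(t)$ stays $O(t\sqrt N)$.

Write $\Psi=\Psi(\Lambda)$ and $G_j^\circ=(T_{j-1}-\Psi/N)^{-1}$. If the bound on $G_{j-1}$ in (3.1) fails at some $z$, set $G_j^\circ=0$ instead. Then $G_j^\circ$ is predictable and $\|G_j^\circ\|\lesssim1$ always. W.h.p., $\|G_j^\circ-G_{j-1}\|\lesssim N^{-1}$ for all $j$. Define
$$Q_j=N^{-1}Y_j^TG_j^\circ Y_j,\qquad\xi_j=Q_j-\Gamma(G_j^\circ),\qquad\Delta_j=Q_j-\Gamma_*,$$
$$d_j=\Gamma(G_j)-\Gamma_*,\qquad d_j^\circ=\Gamma(G_j^\circ)-\Gamma_*.$$
Thus $\Delta_j=\xi_j+d_j^\circ$ and $\|d_j^\circ-d_{j-1}\|_1\lesssim N^{-1}$.

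Let $\mathcal T_j,\mathcal A_j,\mathcal B_j$ be the operators of Section 2.2, with $Y=Y_j$, $Z=G_j^\circ(z)$ and $Z'=G_j^\circ(z')$. By Lemma 2.1(c) and a union bound, w.h.p. for all $j$,
$$\|Y_j\|_F^2\lesssim N,\qquad\|\xi_j\|_F+\|\mathcal A_j-\mathcal T_j\|_{HS}+\|\mathcal B_j-\mathcal T_j\|_{HS}\lesssim N^{-\vartheta}, \tag{3.2}$$
$$\sum_j\big(\|\xi_j\|_F^2+\|\mathcal A_j-\mathcal T_j\|_{HS}^2\big)\lesssim1. \tag{3.3}$$

Let $j_*$ be the first $j$ with $\sup_z\|d_j\|_F>N^{-\vartheta}$, and let $j_*=N$ if there is none. For $j\le j_*$ we have $\|\Delta_j\|_F\lesssim N^{-\vartheta}$. Since $I+KQ_j=(I+K\Gamma_*)(I+\Lambda\Delta_j)$,
$$\Lambda_j:=(I+KQ_j)^{-1}K=(I+\Lambda\Delta_j)^{-1}\Lambda=\Lambda-\Lambda\Delta_j\Lambda+O(\|\Delta_j\|_F^2) \tag{3.4}$$
in Frobenius norm. The Woodbury formula gives
$$\dot G_j:=G_j-G_{j-1}=N^{-1}G_j^\circ(\Psi-Y_j\Lambda_jY_j^T)G_j^\circ+O(N^{-2}) \tag{3.5}$$
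in operator norm. The matrix
$$g_j=N^{-1}G_j^\circ(\Psi-Y_j\Lambda Y_j^T)G_j^\circ$$
is a martingale difference. We have $\|\dot G_j\|_1\lesssim1$ and $\|\dot G_j-g_j\|_1\lesssim N^{-\vartheta}$.

**Step 1: the Riccati equation.** Let $\mathcal U_j=\mathcal T_{G_j,G_j'}$ and $\mathcal W(X)=\Lambda X\Lambda'$, so that $\mathcal S=\mathcal W\mathcal U_0$. By bilinearity,
$$\mathcal U_j-\mathcal U_{j-1}=\mathcal T_{\dot G_j,G_{j-1}'}+\mathcal T_{G_{j-1},\dot G_j'}+\mathcal T_{\dot G_j,\dot G_j'}.$$
By Lemma 2.1(b), the first two terms equal a martingale difference, up to $O(N^{-1-\vartheta})$ in nuclear norm. The nuclear norm of that difference is $O(N^{-1})$ in $L^2$.

In the third term, we may replace $\dot G_j$ by $-N^{-1}G_j^\circ Y_j\Lambda_jY_j^TG_j^\circ$, and likewise $\dot G'_j$, at a cost $O(N^{-2})$. The result is exactly $N^{-1}\mathcal A_j\mathcal W_j\mathcal B_j$, where $\mathcal W_j(X)=\Lambda_jX\Lambda_j'$. The nuclear norm of a product is at most the product of the Hilbert–Schmidt norms. Hence (3.2) gives, for $j\le j_*$,
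$$\mathcal U_j=\mathcal U_0+\frac1N\sum_{i<j}\mathcal U_i\mathcal W\mathcal U_i+\mathfrak N_j+O(N^{-\vartheta}) \tag{3.6}$$
in nuclear norm. Here $\mathfrak N_j$ is a martingale. Its Hilbert–Schmidt norm is $O(N^{-1/2})$, and so are $\operatorname{Tr}\mathcal W\mathfrak N_j$ and $\operatorname{Tr}\tau\mathcal W\mathfrak N_j$.

The equation $\partial_u\mathcal U=\mathcal U\mathcal W\mathcal U$ has the solution $\mathcal U(u)=\mathcal U_0(I-u\mathcal S)^{-1}$. Its linearization has the propagator, from time $v$ to time $u$,
$$\mathcal E\mapsto(I-u\,\mathcal U_0\mathcal W)^{-1}(I-v\,\mathcal U_0\mathcal W)\,\mathcal E\,(I-v\mathcal S)(I-u\mathcal S)^{-1}.$$
This is $O(1)$ on $[0,1]$, by (3.1) and the identity $(I-u\,\mathcal U_0\mathcal W)^{-1}=I+u\,\mathcal U(u)\mathcal W$.

Extend $\mathcal E_j=\mathcal U_j-\mathcal U(j/N)$ to a step function of $u$. Replacing sums by integrals costs $O(N^{-1})$. Duhamel's formula applied to (3.6) yields
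$$\|\mathcal E_j\|_{HS}\lesssim N^{-\vartheta}+\max_{i<j}\|\mathcal E_i\|_{HS}^2.$$
By induction, $\|\mathcal E_j\|_{HS}\lesssim N^{-\vartheta}$. Inserting this in (3.6) and taking traces gives
$$\operatorname{Tr}\mathcal C\mathcal W\mathcal U_j=\operatorname{Tr}\mathcal C\mathcal S\Big(I-\frac jN\mathcal S\Big)^{-1}+O(N^{-\vartheta}),\qquad\mathcal C\in\{I,\tau\}. \tag{3.7}$$

**Step 2: closing the bootstrap.** Take $z'=z$. Applying $\Gamma$ to (3.5) gives
$$d_j-d_{j-1}=-N^{-1}(\mathcal A_j-\mathcal T_j)(\Lambda)-N^{-1}\mathcal A_j(\Lambda_j-\Lambda)+O(N^{-2}).$$
Now insert (3.4). The two terms $-N^{-1}(\mathcal A_j-\mathcal T_j)(\Lambda)$ and $N^{-1}\mathcal T_j(\Lambda\xi_j\Lambda)$ are martingale differences of $L^2$ norm $O(N^{-3/2})$. By (3.3), the terms $N^{-1}(\mathcal A_j-\mathcal T_j)(\Lambda\xi_j\Lambda)$ and $O(N^{-1}\|\xi_j\|_F^2)$ sum to $O(N^{-1})$. By Step 1 and (3.2), $\mathcal A_j=\mathcal U((j-1)/N)+O(N^{-\vartheta})$. Hence, in Frobenius norm,
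$$d_j=d_0+\frac1N\sum_{i<j}\mathcal U(i/N)\mathcal Wd_i+O\Big(N^{-1}+N^{-\vartheta}\max_{i<j}\|d_i\|_F\Big).$$
The propagator of the linear part is $(I-u\,\mathcal U_0\mathcal W)^{-1}(I-v\,\mathcal U_0\mathcal W)=O(1)$. Therefore
$$\max_{j\le j_*}\|d_j\|_F\lesssim N^{-3/5}. \tag{3.8}$$
It follows that $j_*=N$.

**Step 3: entries of the resolvent.** Let $\mathfrak E$ be the event on which the preceding bounds hold, and let $v,w$ be deterministic unit vectors. By (3.5), on $\mathfrak E$,
$$v^T(G_j-M)w=\sum_{i\le j}v^Tg_iw+O\Big(N^{-1}+N^{-1-\vartheta}\sum_i\|Y_i^TG_i^\circ v\|\,\|Y_i^TG_i^\circ w\|\Big).$$
The last assertion of Lemma 2.1(c) shows that
$$\|\mathbf 1_{\mathfrak E}\,v^T(G_j-M)w\|_{L^2}\lesssim N^{-\vartheta}. \tag{3.9}$$
This proves the first estimate in (ii). The second follows from $N^{-1}Y_j^TG_jY_j=Q_j-Q_j\Lambda_jQ_j$, and the third from Step 1.

Put $H_{\ell j}=Y(e_\ell)^TG_j^\circ Y(e_\ell)$. Since $\|Y(e_\ell)\|_F\le C$, we have $\|H_{\ell j}\|_1\lesssim1$. Applying (3.9) to the columns of $Y(e_\ell)$ and $Y(e_\ell)\Lambda$ gives
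$$\big\|\mathbf 1_{\mathfrak E}\big(\|H_{\ell j}-H_\ell\|_F+|\operatorname{Tr}\Lambda(H_{\ell j}-H_\ell)|\big)\big\|_{L^2}\lesssim N^{-\vartheta}. \tag{3.10}$$

**Step 4: the determinant.** We have the exact identity
$$\frac{\det T_j}{\det T_{j-1}}=\det(I+K\Gamma_*)\,\frac{\det(I+\Lambda\Delta_j)}{\det(I+G_j^\circ\Psi/N)}.$$
Expand the last two determinants by
$$\log\det(I+X)=\operatorname{Tr}X-\tfrac12\operatorname{Tr}X^2+O(\|X\|\|X\|_F^2).$$
Since $N^{-1}\operatorname{Tr}G_j^\circ\Psi=\operatorname{Tr}\Lambda\Gamma_*+\operatorname{Tr}\Lambda d_j^\circ$, the terms linear in $d_j^\circ$ cancel. By (3.2), (3.3) and (3.8),
$$\log\frac{\det T_N}{\mathcal Z}=\sum_j\operatorname{Tr}\Lambda\xi_j-\frac12\sum_j\Big[\operatorname{Tr}(\Lambda\xi_j)^2-N^{-2}\operatorname{Tr}(G_j^\circ\Psi)^2\Big]+O(N^{-\vartheta}).$$
Here we used $\sum_j\|\xi_j\|_F\|d_j^\circ\|_F\lesssim N^{-1/10}$.

Let $\mathfrak M=\sum_j\operatorname{Tr}\Lambda\xi_j$, and let $\mathbb E_{j-1}$ denote conditioning on $\mathbf x_1,\dots,\mathbf x_{j-1}$. The centered forms $\mathbf x^TQ\mathbf x-\operatorname{Tr}Q$ and $\mathbf x^TQ'\mathbf x-\operatorname{Tr}Q'$ have expected product
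$$\operatorname{Tr}QQ'+\operatorname{Tr}QQ'^T+\sum_\ell\kappa_\ell Q_{\ell\ell}Q'_{\ell\ell}.$$
Apply this to the entries of $\xi_j$, for which $Q=N^{-1}A_a^TG_j^\circ A_b$. We obtain
$$\mathbb E_{j-1}\operatorname{Tr}(\Lambda\xi_j)^2=\frac{\operatorname{Tr}(G_j^\circ\Psi)^2}{N^2}+\frac{\operatorname{Tr}\tau\mathcal W\mathcal T_j}N+\frac1{N^2}\sum_\ell\kappa_\ell\operatorname{Tr}(\Lambda H_{\ell j})^2\qquad(z'=z),$$
$$\mathbb E_{j-1}\big[\operatorname{Tr}\Lambda\xi_j\operatorname{Tr}\Lambda'\xi_j'\big]=\frac{2\operatorname{Tr}\mathcal W\mathcal T_j}N+\frac1{N^2}\sum_\ell\kappa_\ell\operatorname{Tr}(\Lambda H_{\ell j})\operatorname{Tr}(\Lambda'H_{\ell j}').$$

The variables $\operatorname{Tr}(\Lambda\xi_j)^2$ have $L^{s_0/2}$ norm $O(N^{-1})$. By the von Bahr–Esseen inequality, replacing them by their conditional means changes their sum by $O(N^{-2\vartheta})$. Moreover $\|\mathcal T_j-\mathcal U_{j-1}\|_{\rm nuc}\lesssim N^{-1}$. Part (i) now follows from (3.7), (3.10) and
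$$\int_0^1\operatorname{Tr}\mathcal C\mathcal S(I-u\mathcal S)^{-1}du=\sum_{n\ge1}\frac{\operatorname{Tr}\mathcal C\mathcal S^n}n.$$

**Step 5: the sample mean.** Let $Z_j=N^{-1}\sum_{i\le j}Y_i$. Then $\|Z_j\|_F$ has bounded fourth moment. With $Z=Z_{j-1}$, the $j$-th increment of $Z_j^TG_jZ_j$ is
$$Z^T\dot G_jZ+N^{-1}(Z^TG_jY_j+Y_j^TG_jZ)+N^{-2}Y_j^TG_jY_j.$$
Use $G_jY_j=G_j^\circ Y_j(I-\Lambda_jQ_j)$. Up to errors whose trace norms sum to $O(N^{-\vartheta})$, the increment equals
$$Z^Tg_jZ+N^{-1}\big[Z^TG_j^\circ Y_j(I-\Lambda\Gamma_*)+\text{its transpose}\big]+N^{-1}\big[W+(I-\Gamma_*\Lambda)\Delta_j(I-\Lambda\Gamma_*)\big].$$
This uses the bound $\mathbb E_{j-1}\|Y_j^TG_j^\circ Z\|_F^4\lesssim\|Z\|_F^4$.

The first two terms are martingale differences. Their Frobenius norms and their traces against $X$ are $O(N^{-1})$ in $L^2$. For the trace of the term linear in $Y_j$, use $\|\sum_aA_a^Tv_a\|^2\le C\sum_a\|v_a\|^2$.

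In the last term, $\|\Delta_j\|_F\lesssim N^{-\vartheta}$. For deterministic $X'$ with $\|X'\|\lesssim1$,
$$\operatorname{Tr}X'\Delta_j=\operatorname{Tr}X'\xi_j+N^{-1}\operatorname{Tr}\Psi(X')(G_j^\circ-M).$$
This is $O(N^{-\vartheta})$ in $L^2(\mathfrak E)$, by Lemma 2.1(c) and (3.9). Summing over $j$ proves (iii). ∎

## 4. Proof of the central limit theorems

### 4.1. The denominator

Put $V_j=(j/N)V_0+N^{-1}\sum_{i\le j}Y_iPY_i^T$ and $S_0=N^{-1}\sum_i\mathbf x_i\mathbf x_i^T$.

**Lemma 4.1.** *W.h.p., $\|S_0\|\le C$ and $V_j\ge cI$ for all $j\ge(1-c_0/4)N$. In particular, w.h.p. the spectrum of $B$ lies in a fixed interval $[0,L]$.*

*Proof.* Truncating the entries at $N^{1/2-c}$, for small $c$, changes nothing w.h.p. It shifts their means by $O(N^{-1})$. After centering, the data matrix has expected norm at most $C\sqrt N$ by Latała's theorem [15]. Talagrand's convex concentration inequality then gives $\|S_0\|\le C$ w.h.p.

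Let $V'$ be the matrix $V$ formed from the first $n=\lceil(1-c_0)N\rceil$ observations. Let $V''$ be the one formed from the next $\lfloor c_0N/2\rfloor$. It suffices to show that $V'+V''\ge cI$ w.h.p.

Assumption 1.11 holds for sample size $n$ with constant $c_0/2$. Fix $\eta\in(0,1)$. Keep only the indices selected by $P$, and take the constant data $K=I$ and $C_0=V_0+\eta I$. Lemma 2.2 gives a solution with $\|M\|\le C$, uniformly in $\eta$. Since $T_j\ge\eta I$, Proposition 3.1(ii) applies and gives $\operatorname{Tr}(V'+\eta)^{-1}\le CN$ w.h.p. Therefore the spectral projection $\Pi$ of $V'$ onto $[0,\eta]$ has rank at most $C\eta N$.

For a fixed unit vector $v$, the quantity $v^TV''v$ is an average of i.i.d. nonnegative variables. They have mean at least $c_0$ and bounded second moment. The one-sided Bernstein inequality gives
$$\mathbb P(v^TV''v<c_0/2)\le e^{-cN}.$$
Also $\|V''\|\le C_1$ w.h.p. Choose $\rho\in(0,1)$ with $6\rho\sqrt{C_1}\le\sqrt{c_0/2}$. The unit sphere of the range of $\Pi$ has a $\rho$-net of size at most $(3/\rho)^{C\eta N}$, which is independent of $V''$. For small $\eta$, w.h.p. every point $v$ of the net satisfies $v^TV''v\ge c_0/2$.

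Now let $v$ be any unit vector. If $\|(I-\Pi)v\|\ge\rho$, then $v^TV'v\ge\eta\rho^2$. Otherwise $v$ is within $3\rho$ of the net, and $v^TV''v\ge c_0/8$. ∎

### 4.2. Proof of Proposition 1.3

Take $K=I-P-zP$ and $C_0=-zV_0$. Multiplying $K,C_0,\Lambda$ by a scalar preserves both the Dyson equation and $\mathcal S$. Choose the scalar $\zeta=(-z)^{-1/2}$, which is holomorphic on $\mathbb C\setminus[0,\infty)$. Then Lemma 2.2 applies, with $\alpha\ge c|\operatorname{Im}z|$ on bounded sets. This gives $\Lambda(z)$. Together with Lemma 2.1(b), it also gives the assertions about $\beta$ and $\mathcal K$.

Put $\Gamma_*=\Gamma(M)$, so that $T_N=U-zV$. By Lemma 4.1, w.h.p.
$$\operatorname{Re}(\zeta T_j)\ge(1-j/N)\operatorname{Re}(\zeta M^{-1})+\alpha V_j\ge c\alpha I\qquad\text{for all }j. \tag{4.1}$$
So Proposition 3.1 applies. When we differentiate $\mathcal Z$, the derivatives of $\Lambda$ and $\Gamma_*$ cancel, leaving
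$$-\partial_z\log\mathcal Z=\operatorname{Tr}MV_0+N\operatorname{Tr}PW. \tag{4.2}$$

We now introduce *amplification*. Keep the model fixed, and replace $(A_a,V_0,N)$ by $(A_a\otimes I_\nu,V_0\otimes I_\nu,\nu N)$. Replace $\mathbf x$ by $\nu$ independent copies. The assumptions hold with the same constants. The objects $\Lambda,W,\mathcal S,\beta,\mathcal K$ are unchanged, while $M$ becomes $M\otimes I_\nu$ and $\mathcal Z$ becomes $\mathcal Z^\nu$.

Let $\nu\to\infty$, and let $\lambda_i$ be the eigenvalues of the amplified $B$. By Proposition 3.1(i) and Cauchy's estimate, $\nu^{-1}\sum_i(\lambda_i-z)^{-1}$ converges in probability to (4.2). Hence $\nu^{-1}\sum_i\delta_{\lambda_i}$ converges to a measure $\mu$ of mass $q$ on $[0,L]$ with Stieltjes transform (4.2). ∎

### 4.3. Proof of Theorem 1.4

Let
$$\tilde f(x+iy)=\chi(y)\sum_{l\le n}f^{(l)}(x)\frac{(iy)^l}{l!},\qquad g=\pi^{-1}\bar\partial\,\partial_x\tilde f,$$
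where $\chi$ is a smooth even cutoff equal to one near zero. Then $|g|\le C|y|^n$, and $g$ has integral zero on every horizontal line.

Suppose that $\phi$ is holomorphic off the real axis, commutes with conjugation, and grows at most like a power of $|y|^{-1}$. For large $n$, Green's formula gives the Helffer–Sjöstrand identity
$$\langle f,\phi\rangle=\int g\phi\,dx\,dy.$$
Adding a constant to $\phi$ in either half-plane has no effect. Since $\langle f,\log(\lambda-\cdot)\rangle=f(\lambda)$, we have
$$\operatorname{Tr}f(B)=\langle f,\log\det T_N\rangle,\qquad\int f\,d\mu=\langle f,\log\mathcal Z\rangle.$$

Choose $\varepsilon$ small, and then $n$ large. The strip $|y|<N^{-\varepsilon}$ contributes at most $CN^{1-\varepsilon(n-C)}=o(1)$ to these integrals, to $a_f$ and to $\sigma_f^2$. Proposition 3.1(i) gives
$$\operatorname{Tr}f(B)-\int f\,d\mu-a_f=\int_{\mathbb D}g\,\mathfrak M\,dx\,dy+o_{\mathbb P}(1).$$
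The integral on the right is a real martingale. The $s_0$-th absolute moments of its increments sum to $O(N^{1-s_0/2})=o(1)$. Its predictable variance is $\sigma_f^2+o_{\mathbb P}(1)$. The martingale CLT [12, Corollary 3.1], applied along subsequences on which $\sigma_f^2$ converges, finishes the proof. Amplification also shows that $\sigma_f^2\ge0$ for each $N$. ∎

### 4.4. Proof of Theorem 1.10

Centering replaces $T_N$ by $T_N-\bar YK\bar Y^T$. This multiplies its determinant by $\det(I-K\bar Y^TG_N\bar Y)$. Since $I-KW=(I+K\Gamma_*)^{-1}$, Proposition 3.1(iii) with $X=(I+K\Gamma_*)K$ shows that this factor is
$$\det(I+K\Gamma_*)^{-1}\exp O(N^{-\vartheta}).$$
The derivative of $\log\det(I+K\Gamma_*)$ is polynomially bounded in $|\operatorname{Im}z|^{-1}$, by Lemma 2.1(a).

It remains to check that the centered denominator is invertible. Apply Proposition 3.1(iii) to the indices selected by $P$, with $K=I$ and $C_0=V_0$; its hypotheses follow from Lemmas 2.2 and 4.1. Here $W=I-\Lambda\le(1-c)I$. Hence $V-\bar YP\bar Y^T\ge cV/2$ w.h.p. The argument of Section 4.3 now applies. ∎

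## 5. Proof of Theorem 1.6

**Lemma 5.1.** *The functions $M$, $\Lambda$ and $\beta$ extend holomorphically to $\mathbb C\setminus\operatorname{supp}\mu$, and they are real on $\mathbb R\setminus\operatorname{supp}\mu$.*

*Proof.* Fix the model and amplify it. Put
$$G=(U-zV)^{-1}=V^{-1/2}(B-z)^{-1}V^{-1/2}.$$
Let $Z$ be a real symmetric matrix of bounded norm, possibly random. W.h.p., $\nu^{-1}\operatorname{Tr}GZ$ is the Stieltjes transform of a real signed measure dominated by $C\nu^{-1}\sum_i\delta_{\lambda_i}$. Any limit is therefore the Stieltjes transform of a real signed measure supported in $\operatorname{supp}\mu$.

First take $Z=Z_0\otimes I_\nu$. By Proposition 3.1(ii), the limit is $\operatorname{Tr}MZ_0$.

Next take $Z=(\nu N)^{-1}\sum_iY_iX_0Y_i^T$, whose norm is at most $C\|X_0\|\|S_0\|$. By Proposition 3.1(ii) and exchangeability, each $(\nu N)^{-1}Y_i^TGY_i$ converges in probability to $W$. These matrices are uniformly integrable on the event $\{V\ge cI\}$, so their average also converges to $W$. The limit for this $Z$ is thus $N\operatorname{Tr}X_0W$.

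It follows that $M$, $W$ and $\Lambda=K-KWK$ extend as claimed.

Finally, $\operatorname{Tr}[\mathcal T_{G,G^*}(I)]\le C(\nu N)^{-1}\sum_i|\lambda_i-z|^{-2}$. The third estimate of Proposition 3.1(ii) gives, as $\nu\to\infty$,
$$\sum_{n\ge1}\operatorname{Tr}\big[\mathcal S_{z,\bar z}^n(I)\big]\le\frac{C\|\Lambda(z)\|^2}N\int\frac{d\mu(t)}{|t-z|^2}.$$
All terms on the left are nonnegative. Let $z$ tend to a real point $x\notin\operatorname{supp}\mu$. By Fatou's lemma, $\mathcal S_{x,x}^n(I)\to0$. Since $\mathcal S_{x,x}$ is a positive map, its spectral radius is less than one. The series (1.4) therefore converges uniformly near $x$, and it is real on the real axis. ∎

*Proof of Theorem 1.6.* By Lemma 5.1, $a_f=0$ whenever $f'$ vanishes near $\operatorname{supp}\mu$.

Choose an admissible $f\ge0$ that vanishes within $\epsilon/2$ of the support, and equals one at the points of $[0,L]$ whose distance from the support is at least $\epsilon$. Theorem 1.4 gives $\operatorname{Tr}f(B)\approx\mathcal N(0,\sigma_f^2)$. The left side is nonnegative, so $\sigma_f\to0$ and $\operatorname{Tr}f(B)\to0$ in probability. This proves the first assertion.

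For the second, we may assume $0<x<L$. Let $f$ be admissible, equal to one on $[-1,x-\epsilon/4]$ and to zero on $[x+\epsilon/4,\infty)$. W.h.p., $\operatorname{Tr}f(B)$ is the number of eigenvalues below $x$. It is then integer-valued, so again $\sigma_f\to0$. Thus this number equals $\mu((-\infty,x])+o_{\mathbb P}(1)$.

Apply the same conclusion to the amplifications of one fixed model. It shows that the distance from $\nu\mu((-\infty,x])$ to $\mathbb Z$ tends to zero as $\nu\to\infty$. Hence $\mu((-\infty,x])$ is an integer, and the second assertion follows. ∎

This completes the proof of Theorem 1.12.

## 6. Proofs of Theorems 1.7 and 1.8

We return to the block model. Subscripts $I$ and $R$ indicate the population matrix. The results of Sections 2–5 are applied through the lift in Section 2.1.

### 6.1. The null solution

Let $R=I$ and $z<0$. Then $\Gamma(M_I)$ is diagonal, with entries $\gamma_t=y_t/\Lambda_{tt}$. Put
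$$h_t=\frac1{1-z\gamma_t},\qquad\mathsf m=-\frac1{z(1+\sum_t\gamma_th_t)}.$$
The Sherman–Morrison formula turns (1.2) into
$$\Lambda_{st}=-zh_t(\mathbf 1_{s=t}+\mathsf mh_s).$$
Since $\gamma_th_t=(h_t-1)/z$, the relation $\gamma_t\Lambda_{tt}=y_t$ becomes $(1-h_t)(1+\mathsf mh_t)=y_t$. The other root of this quadratic equation in $h_t$ is
$$\omega_t=-\frac{1-y_t}{\mathsf mh_t}=1-\frac1{\mathsf m}-h_t.$$
The quadratic equation for $\omega_t$ is the first relation in (1.6). The definition of $\mathsf m$ gives the second, and $\omega_t/z\to1$ as $z\to-\infty$. So $\mathsf m=m_\boxplus$, and the $\omega_t$ are the subordination functions.

For general $R$, write
$$\Psi_R(\Lambda_I)=M_I^{-1}+\mathsf N,\qquad\mathsf N=-z\,\mathsf m\,h(R-I)h,\qquad h=\sum_th_tE_t.$$
Since $\mathsf mh_t/(1+\mathsf mh_t)=(1-y_t)/(1-y_t-\omega_t)$,
$$\Xi=\det\big(\Psi_R(\Lambda_I)M_I\big). \tag{6.1}$$
By Lemma 5.1, the right side is holomorphic off $\operatorname{supp}\mu_I$. By (2.1), $\operatorname{Re}(\zeta\Psi_R(\Lambda_I))\ge c\alpha I$, so $\Xi$ has no non-real zeros.

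The same lower bound holds for $M_I^{-1}+t\mathsf N$ with $0\le t\le1$. Now
$$\log\Xi=\int_0^1\operatorname{Tr}\big[(M_I^{-1}+t\mathsf N)^{-1}\mathsf N\big]\,dt,\qquad\operatorname{Tr}M_I\mathsf N=0.$$
The resolvent identity therefore gives, on bounded sets,
$$|\log\Xi|\le C|\operatorname{Im}z|^{-C}\|R-I\|_F^2. \tag{6.2}$$

### 6.2. Proof of Theorem 1.7

We apply Proposition 3.1 to the data generated by $F=R^{1/2}$, but use the null matrices $\Lambda=\Lambda_I$ and $\Gamma_*=\Gamma_I(M_I)$. Then $M=\Psi_R(\Lambda_I)^{-1}$. On $\mathbb D$ we have $\|\mathsf N\|_F\lesssim\|R-I\|_F$, and
$$M-M_I=-M_I\mathsf NM_I+M_I\mathsf NM\mathsf NM_I.$$
The first term on the right has zero diagonal blocks.

The matrix $\Gamma_R(M)-\Gamma_*$ has entries $e_{st}=N^{-1}\operatorname{Tr}[(M-M_I)_{st}R_{ts}]$. We use Cauchy–Schwarz for $s\ne t$, and the trace norm of the second term above for $s=t$. This gives
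$$\|J^TeJ\|_F\le2\sum_{s,t}|e_{st}|\lesssim\|R-I\|_F^2/N\le N^{-3/5}.$$
This is the first condition in (3.1). The other two follow from the last part of Lemma 2.2 and from (4.1). By (6.1), the corresponding $\mathcal Z$ is $\mathcal Z_I\,\Xi$.

It remains to compare $\beta$ and $\mathcal K$ with their null values. In the lifted model, $\|\Psi_R-\Psi_I\|_{HS}=2\|R-I\|_F$. Also $\|M-M_I\|_1\lesssim\sqrt N\|R-I\|_F$. By Lemma 2.1(a) and (b),
$$\|\mathcal S-\mathcal S_I\|_{\rm nuc}\lesssim N^{-3/10}.$$
Since $\|F-I\|_F\le\|R-I\|_F$, we also have $N^{-1}\sum_\ell\|H_\ell-H_{\ell,I}\|_1\lesssim N^{-3/10}$. Thus $\beta$ and $\mathcal K$ differ from their null values by $O(N^{-3/10})$ on $\mathbb D$. The argument of Section 4.3, with (6.2) for the strip, proves (i).

For the functions in (ii), $\int f\,d\mu_I=a_f^0=0$. Theorems 1.4 and 1.6 under the null give $\sigma_f^0\to0$. Finally, $\Xi$ is holomorphic and real on the gaps of $\operatorname{supp}\mu_I$. Hence $\langle f,\log\Xi\rangle$ is the sum of $f$ over its zeros. ∎

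### 6.3. Proof of Theorem 1.8

Fix the model, put $w=-1/z$, and multiply $K$ and $\Lambda$ by $w$. Then $K=I+w\mathbf 1\mathbf 1^T$. At $w=0$, the Dyson equation has the solution $\Lambda^0=\operatorname{diag}(1-y_t)$, whatever $R$ is.

The linearization at $w=0$ acts entrywise, with factors proportional to $1-\rho_{st}$. These are positive, because $\rho_{st}\le y_s<1$. The implicit function theorem gives
$$\Lambda=\Lambda^0+w\Lambda^1+o(w),\qquad\Lambda^1_{st}=\frac{(1-y_s)(1-y_t)}{1-\rho_{st}}.$$
In particular, $\log\mathcal Z_R(-a)-p\log a$ has a limit as $a\to\infty$, and the limit does not depend on $R$. By (4.2), it follows that
$$\int\log(x+a)\,d(\mu_R-\mu_I)=\log\mathcal Z_R(-a)-\log\mathcal Z_I(-a). \tag{6.3}$$

In the rescaled variables $W=K^{-1}-K^{-1}\Lambda K^{-1}$. Differentiating $\log\mathcal Z$ in $w$ gives
$$\int\frac x{1+wx}\,d\mu_R=N\,\mathbf 1^TW\mathbf 1=N\Big[\frac k{1+wk}-\frac{\mathbf 1^T\Lambda\mathbf 1}{(1+wk)^2}\Big].$$
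Differentiate once more at $w=0$. With $y=p/N$, we obtain
$$\int x^2d\mu_R=N\big[k^2-2k(k-y)+\mathbf 1^T\Lambda^1\mathbf 1\big].$$
Since $\rho_{tt}=y_t$, this is (1.7). It implies (1.8) for $f=x^2$.

For the logarithm, work in the lifted model at $z=-a$. On positive definite matrices, define
$$\mathcal J_R(\Lambda)=\log\det\Psi_R(\Lambda)+N\big[\operatorname{Tr}K^{-1}\Lambda-\log\det(K^{-1}\Lambda)-(k+1)\big].$$
At the fixed point, $\mathcal J_R=\log\mathcal Z_R(-a)$.

The first term of $\mathcal J_R$ is concave. Replacing it by its tangent at $\Lambda$ gives an upper bound for $\mathcal J_R$, which is minimized at $\mathcal F(\Lambda)$. So $\mathcal J_R$ does not increase along the iteration of Lemma 2.2. That iteration converges to the fixed point from every starting matrix, and therefore
$$\log\mathcal Z_R(-a)=\min_{\Lambda>0}\mathcal J_R(\Lambda)\le\mathcal J_R(\Lambda_I)=\log\mathcal Z_I(-a)+\log\Xi(-a).$$

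At $z=-a$ we have $\sum_t\gamma_t\le C$. Section 6.1 then shows that $cI\le\Omega\le I$. The matrix $X=\Omega^{1/2}(R-I)\Omega^{1/2}$ has trace zero, and its eigenvalues lie in $(-1,C]$. On this interval $\log(1+t)\le t-ct^2$, so
$$\log\Xi(-a)\le-c\|X\|_F^2\le-c'\|R-I\|_F^2.$$
Together with (6.3), this proves (1.8).

By Theorem 1.4, $\operatorname{Tr}f(B)-\int f\,d\mu_R$ is tight. So (1.8) gives consistency when $\|R-I\|_F\to\infty$. If instead $\|R-I\|_F$ is bounded along a subsequence and $F=R^{1/2}$, then $b_f$ is bounded there by (6.2). By Theorem 1.7(i), the power stays away from one along that subsequence. ∎
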